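\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Dsa}{\mathbf{D}^b_{\mathrm{sa}}}
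\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PH}{\boldsymbol{\mathcal{PH}}_{\R}}

\begin{document}

\title[A B\'ezout inequality for real constructible sheaves]
{A B\'ezout inequality for real constructible sheaves and the complexity of the six operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14P10, 14P25; Secondary 32S60, 68W30}
\keywords{constructible sheaves, six operations, microsupport, Betti numbers, quantifier elimination}

\begin{abstract}
Basu proved a singly exponential bound on the Betti numbers of the sheaves in his sheaf-theoretic polynomial hierarchy. These sheaves are built by a bounded number of operations, which do not include $\RHom$, Verdier duality or non-proper direct images. We prove a singly exponential bound for all formulas of polynomial size in the six operations, cones and truncations, provided that the truncations are nested to bounded depth. This proviso is necessary, and for each fixed depth our exponent is optimal up to a constant factor. The main tool is an integer invariant of semi-algebraic constructible sheaves which bounds their Betti numbers and satisfies B\'ezout inequalities, with constant one, for all six operations. We also improve the complexity $(sd)^{(m+n)^{O(1)}}$ of Basu's generalized quantifier elimination to $s^{(m+1)(n+1)}d^{O(mn)}$, the bound known for eliminating one block of ordinary quantifiers, and we remove its compactness hypothesis.
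\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Betti numbers of a semi-algebraic set are bounded singly exponentially in the number of variables, and this remains true for sets defined with a fixed number of quantifier alternations (see \cite{BPR}). It fails when the number of alternations is allowed to grow \cite{DH}.

Basu \cite{Basu} carried these ideas over from sets to constructible sheaves. He defined a class $\boldsymbol{\cP}_\R$ of sequences of simple sheaves on spheres. From it he built a hierarchy $\PH$, using a bounded number of proper direct images, pull-backs, direct sums, tensor products and truncations. His main theorem \cite[Theorem 4.5]{Basu} says that the \emph{topological complexity} $b(\cF)$, the total dimension of the hypercohomology, is singly exponential throughout $\PH$. Its effective version \cite[Theorem 4.21]{Basu} is a sheaf-theoretic form of quantifier elimination. Non-proper maps, $\RHom$ and Verdier duality were left for later work \cite[Remark 4.22 and Section 6]{Basu}.

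In this paper we remove these restrictions, and we show that doubly exponential growth can only come from truncations.

\subsection{Topological complexity of formulas}

Each application of Basu's direct image theorem raises the previous bound to a power. Iterating it therefore gives a bound that is doubly exponential in the number of operations. We prove that this loss does not occur.

Consider a formula with $L$ nodes, built from the six operations, cones, shifts and truncations, on spaces of dimension at most $n$. Suppose that its maps and input sheaves are each described by $s$ polynomials of degree at most $d$ (with $d$ even), and that the inputs have stalks of total dimension at most $r$. If truncations are nested to depth at most $\omega$, then the value $\cF$ of the formula satisfies
\begin{equation}\label{eqn:intro}
b(\cF)\le \bigl(r(12sd)^{2n}\bigr)^{L(n+1)^{\omega}}
\end{equation}
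(Theorem \ref{thm:main}). The same bound controls a partition subordinate to $\cF$.

Thus the topological complexity stays singly exponential for polynomially many operations, alternating in any way, as long as $\omega$ is bounded. Conversely, for each fixed $\omega$ the exponent in \eqref{eqn:intro} is attained up to a constant factor, and no singly exponential bound holds if $\omega$ is unbounded (Theorem \ref{thm:lower}).

\subsection{A B\'ezout inequality}

We attach to each constructible complex $\cF$ on $\R^n$ an integer $c(\cF)\ge b(\cF)$. It is the degree of the Zariski closure in $\C^{2n}$ of the microsupport of $\cF$, each component being weighted by the largest microlocal rank occurring on it. We prove (Theorem \ref{thm:bezout}) that
\[
c(\DD\cF)=c(\cF),\qquad c(\cF\otimes\cG),\ c(\RHom(\cF,\cG))\le c(\cF)\,c(\cG),
\]
and that $f^{-1},f^!,Rf_*,Rf_!$ multiply $c$ by at most a factor $c(f)$, which is $1$ for affine maps.

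The closest earlier result is the quantitative sheaf theory of Sawin \cite[Theorem 1.1]{SFFK}. It gives inequalities of this shape for $\ell$-adic sheaves over an algebraically closed field, with constants depending on the dimension. There complexity is defined by the Betti numbers of generic linear sections. That definition cannot work over $\R$, since two convex plane curves can meet in any number of points. The use of the ordinary degree in $\C^{2n}$ is closer to Bernstein's multiplicity of a holonomic module \cite{Bernstein}.

Our proof encodes $\cF$ by a polynomial whose roots are the critical values of quadratic functions. This is a weighted form of the Euclidean distance polynomial of a variety \cite{DHOST,HW,OS}. Ottaviani and Sodomaco \cite{OS} showed that this polynomial is monic under a transversality hypothesis, and Horobe\c{t} and Weinstein \cite{HW} related it to persistent homology. We characterize it by Morse inequalities, which makes its degree semicontinuous under limits. Restrictions and direct images then arise as limits of quadratic functions.

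\subsection{Generalized quantifier elimination}

Suppose that $m$ variables are projected away and $n$ remain. Basu's algorithm produces polynomials describing the direct image, and their number, their degrees and the running time are all bounded by $(sd)^{(m+n)^{O(1)}}$. Theorem \ref{thm:qe} gives $s^{m+1}O(d)^{2m}$ polynomials of degree $O(d)^{m+1}$, without compactness. Neither bound depends on $n$, and the exponent $m+1$ is optimal in both.

The perturbations used for this are of a familiar kind. Sign conditions are thickened as in \cite{BPR,Basu}. We deform towards a nonsingular system as in \cite{Canny}, using the Cauchy matrix of \cite{JPT}, and we take coefficients with respect to the small parameters as in \cite{BV,Basu}.

\medskip
Section \ref{sec:complexity} defines $c(\cF)$ and proves the B\'ezout inequalities. Section \ref{sec:bounds} compares $c(\cF)$ with descriptions by polynomials, treats truncations, and proves the main theorems. Section \ref{sec:conclusion} lists what remains open.

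\section{Microlocal complexity of constructible sheaves}\label{sec:complexity}

\subsection{Background on sheaves and microsupports}

Fix a field $\kk$. Let $\Dsa(\R^n)$ be the bounded derived category of semi-algebraically constructible complexes of $\kk$-vector spaces on $\R^n$, with finite-dimensional stalks.

\begin{notation}
For a complex $K$ of vector spaces, let $|K|=\sum_i\dim H^i(K)$. For $\cF\in\Dsa(\R^n)$ put
\[
b(\cF)=|R\Gamma(\R^n,\cF)|,\qquad b_c(\cF)=|R\Gamma_c(\R^n,\cF)|,\qquad \rk(\cF)=\max_x|\cF_x|.
\]
For $Z$ locally closed, $\cF_Z$ is the extension by zero of $\cF|_Z$. For a smooth function $\varphi$ defined near $x$, put
\[
\mathrm{M}_x(\cF,\varphi)=\bigl(R\Gamma_{\{\varphi\ge\varphi(x)\}}\cF\bigr)_x .
\]
We write points of $T^*\R^n=\R^{2n}$ as $(x,\xi)$. ``Almost all'' refers to Lebesgue measure.
\end{notation}

The six operations, along arbitrary continuous semi-algebraic maps, preserve semi-algebraic constructibility. The Verdier dual $\DD$ satisfies $\DD\DD\cong\mathrm{id}$ and
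\begin{equation}\label{eqn:duals}
Rf_*\cong\DD Rf_!\DD,\qquad f^!\cong\DD f^{-1}\DD,\qquad \RHom(\cF,\cG)\cong\DD(\cF\otimes\DD\cG)
\end{equation}
(see \cite{KS,Sch}). The functors $H^i_c$, and hence $R^if_!$, commute with direct limits \cite[III.5]{Iversen}. We will combine this with the inequality $\dim\varinjlim V_k\le\liminf\dim V_k$ for a sequence of vector spaces.

We need the following facts about the microsupport $\MS(\cF)\subset T^*\R^n$. See \cite[Sections 5.1, 5.4, 7.5 and 8.4]{KS}, and \cite{Sch} for the semi-algebraic setting.

\begin{theorem}[Kashiwara--Schapira]\label{thm:KS}
Let $\cF\in\Dsa(\R^n)$ be non-zero.
\begin{enumerate}
\item $\MS(\cF)$ is a closed, conic, semi-algebraic set of pure dimension $n$, and the form $\xi^Tdx$ vanishes on its smooth part. If $(x,d\varphi(x))\notin\MS(\cF)$, then $\mathrm{M}_x(\cF,\varphi)=0$.
\item Suppose that near $p=(x,\xi)$ the set $\MS(\cF)$ lies in a conic Lagrangian submanifold $\Lambda$ through $p$. Then $|\mathrm{M}_x(\cF,\varphi)|$ is the same for all $\varphi$ such that the graph of $d\varphi$ meets $\Lambda$ transversally at $p$. This number, the \emph{microlocal rank} $\mu_\cF(p)$, is locally constant on $\Lambda$. It is non-zero exactly when $p\in\MS(\cF)$.
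\item We have $\MS(\cF\boxtimes\cG)\subset\MS(\cF)\times\MS(\cG)$, and $\mu_{\cF\boxtimes\cG}(p,p')=\mu_\cF(p)\mu_\cG(p')$ whenever the right side is defined.
\end{enumerate}
\end{theorem}

\subsection{Main definitions}

Let $\Sigma(\cF)$ be the Zariski closure of $\MS(\cF)$ in $\C^{2n}$. Each irreducible component $\Lambda$ of $\Sigma(\cF)$ is the Zariski closure of a connected $n$-dimensional Nash submanifold of $\MS(\cF)$. So $\Lambda$ is conic, has dimension $n$ and is defined over $\R$, and $\xi^Tdx$ vanishes on its smooth part. It follows that $\mu_\cF$ is defined at all real smooth points of $\Sigma(\cF)$, and that it takes finitely many values there.

\begin{definition}
Let $\mu_\Lambda(\cF)$ be the maximum of $\mu_\cF(p)$ over the real points $p$ of $\Lambda$ that are smooth on $\Sigma(\cF)$. The \emph{degree} and the \emph{microlocal complexity} of $\cF$ are
\[
\deg(\cF)=\sum_\Lambda\deg\Lambda,\qquad c(\cF)=\sum_\Lambda\mu_\Lambda(\cF)\deg\Lambda .
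\]
For a continuous semi-algebraic map $f:\R^n\to\R^m$ with graph $\Gamma_f$, put $c(f)=c(\kk_{\Gamma_f})$.
\end{definition}

We have $\deg(\cF)\le c(\cF)$. Since $\mu_\cF$ is locally constant, any set of dimension less than $n$ may be ignored in computing $\mu_\Lambda(\cF)$.

\begin{example}
On $\R^0$ we have $c(K)=|K|$. The constant sheaf on an affine subspace has $c=1$, so $c(f)=1$ for every affine map. The constant sheaf on an open or closed half-line in $\R$ has microlocal ranks at most $1$, and $c=2$.
\end{example}

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item $c$ is invariant under shifts and under affine automorphisms of $\R^n$.
\item If $\cF$ is an iterated extension of shifts of some of $\cF_1,\dots,\cF_k$, each used at most once, then $c(\cF)\le c(\bigoplus_i\cF_i)\le\sum_ic(\cF_i)$.
\item $c(\cF\boxtimes\cG)\le c(\cF)c(\cG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
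Shifts do not change microlocal ranks, and an affine automorphism of $\R^n$ acts affinely on $T^*\R^n$. This gives (1).

At a real smooth point of $\Sigma(\cF)\cup\bigcup_i\Sigma(\cF_i)$, one function $\varphi$ computes all the microlocal ranks. Since $\mathrm{M}_x(\cdot,\varphi)$ is a triangulated functor, we have $\mu_\cF\le\sum_i\mu_{\cF_i}=\mu_{\bigoplus_i\cF_i}$ at such points. This gives (2).

A product of irreducible affine varieties is irreducible, and its degree is the product of the degrees. So (3) follows from Theorem \ref{thm:KS}(3).
\end{proof}

\subsection{Stability under the six operations}

\begin{theorem}[B\'ezout inequalities]\label{thm:bezout}
Let $\cF,\cF'\in\Dsa(\R^n)$ and $\cG\in\Dsa(\R^m)$, and let $f:\R^n\to\R^m$ be continuous and semi-algebraic.
\begin{enumerate}
\item $c(\DD\cF)=c(\cF)$.
\item $c(\cF\otimes\cF')$ and $c(\RHom(\cF,\cF'))$ are at most $c(\cF)c(\cF')$.
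\item $c(Rf_!\cF),\,c(Rf_*\cF)\le c(f)c(\cF)$ and $c(f^{-1}\cG),\,c(f^!\cG)\le c(f)c(\cG)$.
\item $b(\cF),\,b_c(\cF),\,\rk(\cF)\le c(\cF)$.
\item If a constructible sheaf $\cF$ is the direct limit of a sequence of constructible sheaves $\cF_k$, then $c(\cF)\le\liminf c(\cF_k)$.
\end{enumerate}
\end{theorem}

The proof rests on a second description of $c(\cF)$, which we now develop.

\begin{notation}
For a real symmetric matrix $A$ and $a\in\R^n$, let $q_{A,a}(x)=\frac12x^TAx+a^Tx$. For a quadratic polynomial $q$ with definite Hessian and $u<v$, put
\[
\beta(\cF,q;u,v)=|R\Gamma_c(\{u<q\le v\},\cF)|,\qquad
J_t(\cF,q)=R\Gamma(\{q=t\},R\Gamma_{\{q\ge t\}}\cF).
\]
For a non-zero $g\in\R[t]$, let $\nu(g;u,v)$ be the number of roots of $g$ in $[u,v]$, counted with multiplicity.
\end{notation}

\begin{lemma}\label{lem:morse}
We have $\beta(\cF,q;u,v)\le\sum_{u<t\le v}|J_t(\cF,q)|$. Equality holds if at most one term of the sum is non-zero.
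\end{lemma}

\begin{proof}
The map $q$ is proper. Put $\cG=Rq_*\cF$. By proper base change, $\beta=|R\Gamma_c((u,v],\cG)|$ and $J_t=(R\Gamma_{[t,\infty)}\cG)_t$.

Cut $(u,v]$ into finitely many intervals $(t',t]$ such that $\cG$ has constant cohomology on $(t',t)$. For $t''\in(t',t)$ we have $R\Gamma_c((t',t''],\cG)=0$. The complex $R\Gamma_c((t'',t],\cG)$ is the fiber of $\cG_t\cong R\Gamma([t'',t],\cG)\to\cG_{t''}$, which is $J_t$. So $R\Gamma_c((u,v],\cG)$ is an iterated extension of the $J_t$.
\end{proof}

Let $\Sigma\subset\C^{2n}$ be a variety of pure dimension $n$. Call a positive or negative definite matrix $A$ \emph{admissible} for $\Sigma$ if the subspace $\{\xi=Ax\}$ and $\Sigma$ have no common point at infinity. When $\Sigma=\Sigma(\cF)$, we say that $A$ is admissible for $\cF$.

Almost every definite matrix is admissible. Indeed, the points at infinity of $\Sigma$ form a variety of dimension $n-1$. For each such point $[x:\xi]$, the complex symmetric matrices with $Ax=\xi$ form a set that is empty or has codimension $n$.

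Fix an admissible $A$, and put
\[
\rho(x,\xi)=\xi-Ax,\qquad \gamma(x,\xi)=\xi^Tx-\tfrac12x^TAx .
\]
The fiber $\rho^{-1}(a)$ is the graph of $dq_{A,a}$, and on it $\gamma(x,\xi)=q_{A,a}(x)$. The center of the projection $\rho$ misses the projective closure of $\Sigma$. Hence, on each component $\Lambda$, the map $\rho:\Lambda\to\C^n$ is finite of degree $\deg\Lambda$, and $\|p\|=O(1+\|\rho(p)\|)$.

Let $E_\Lambda(a,t)$ be the characteristic polynomial of $\gamma$ with respect to this finite map. For generic $a$,
\[
E_\Lambda(a,t)=\prod_{p\in\Lambda,\ \rho(p)=a}\bigl(t-\gamma(p)\bigr).
\]
It is monic in $t$, and its zero set is $(\rho,\gamma)(\Lambda)$. By the growth estimate,
\begin{equation}\label{eqn:weights}
\text{the coefficient of $t^{\deg\Lambda-j}$ in $E_\Lambda$ has degree at most $2j$.}
\end{equation}

\begin{lemma}\label{lem:distinct}
As $\Lambda$ runs over the components of $\Sigma(\cF)$, the polynomials $E_\Lambda$ are real, irreducible over $\C$, and pairwise distinct.
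\end{lemma}

\begin{proof}
They are real because each $\Lambda$ is defined over $\R$. Over a small generic ball in $\C^n$, the variety $\Sigma(\cF)$ is a disjoint union of sections $p_i(a)=(x_i(a),Ax_i(a)+a)$ of $\rho$.

We have $d\gamma=\xi^Tdx+x^Td\rho$, and $\xi^Tdx$ vanishes on the sections. So the gradient of $\gamma\circ p_i$ is $x_i$, and the functions $\gamma\circ p_i$ are pairwise distinct. Therefore $\prod_\Lambda E_\Lambda$ is square-free. Since each $E_\Lambda$ has an irreducible zero set, the lemma follows.
\end{proof}

\begin{definition}
Let $A$ be admissible for $\cF$, and put $E_{\cF,A}=\prod_\Lambda E_\Lambda^{\mu_\Lambda(\cF)}$. This polynomial is monic of degree $c(\cF)$ in $t$, and its total degree is at most $2c(\cF)$.

A non-zero $E\in\R[a,t]$ \emph{dominates} $(\cF,A)$ if, for almost every $a\in\R^n$,
\[
\beta(\cF,q_{A,a};u,v)\le\nu(E(a,\cdot);u,v)\quad\text{for almost all } u<v .
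\]
\end{definition}

\begin{proposition}\label{prop:dominate}
The polynomial $E_{\cF,A}$ dominates $(\cF,A)$, and it divides every polynomial that dominates $(\cF,A)$.
\end{proposition}

\begin{proof}
By generic smoothness and Lemma \ref{lem:distinct}, there is a proper algebraic subset $B\subset\C^n$ with the following property. For $a\notin B$, the graph $\rho^{-1}(a)$ meets $\Sigma(\cF)$ transversally, at smooth points, and $\gamma$ takes distinct values at these points.

Let $a\notin B$ be real. By Theorem \ref{thm:KS}, we have $|J_t(\cF,q_{A,a})|=\mu_\cF(p)$ if $t=\gamma(p)$ for a real intersection point $p$, and $J_t=0$ otherwise. The first claim now follows from Lemma \ref{lem:morse}.

Suppose that $E$ dominates $(\cF,A)$, and fix a component $\Lambda$. Choose a real $p\in\Lambda$ with $\rho(p)\notin B$ and $\mu_\cF(p)=\mu_\Lambda(\cF)$. Over a small real neighborhood $U$ of $\rho(p)$, the point $p$ extends to a real section $p(a)$ along which $\mu_\cF$ is constant.

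Apply the equality in Lemma \ref{lem:morse} to small intervals around $\gamma(p(a))$. It shows that, for almost every $a\in U$, the number $\gamma(p(a))$ is a root of $E(a,\cdot)$ of multiplicity at least $\mu_\Lambda(\cF)$. The corresponding points $(a,\gamma(p(a)))$ are Zariski dense in the irreducible hypersurface $\{E_\Lambda=0\}$. Hence $E_\Lambda^{\mu_\Lambda(\cF)}$ divides $E$. These factors are pairwise coprime by Lemma \ref{lem:distinct}.
\end{proof}

\begin{lemma}[Semicontinuity]\label{lem:limit}
Let $A$ be admissible for $\cF$. Let $E_k\in\R[a,t]$, $k\ge1$, be non-zero polynomials of degree at most $c$ in $t$ and of total degree at most $2c$. Suppose that, for almost every $a$,
\[
\beta(\cF,q_{A,a};u,v)\le\liminf_k\nu(E_k(a,\cdot);u,v)\quad\text{for almost all } u<v .
\]
Then $c(\cF)\le c$.
\end{lemma}

\begin{proof}
The $E_k$ lie in a finite-dimensional space. After rescaling them and passing to a subsequence, we may assume that they converge to a non-zero polynomial $E$ with $\deg_tE\le c$.

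For almost every $a$ we have $E(a,\cdot)\ne0$. Apply Rouch\'e's theorem on a thin complex neighborhood of $[u,v]$. It gives $\nu(E_k(a,\cdot);u,v)\le\nu(E(a,\cdot);u,v)$ for all large $k$. So $E$ dominates $(\cF,A)$, and $c(\cF)\le\deg_tE$ by Proposition \ref{prop:dominate}.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\iota:\R^n\to\R^n\times\R^m$ be the map $x\mapsto(x,0)$, and let $\pi:\R^n\times\R^m\to\R^n$ be the projection. For $\cF\in\Dsa(\R^{n+m})$ we have $c(\iota^{-1}\cF)\le c(\cF)$ and $c(R\pi_!\cF)\le c(\cF)$.
\end{proposition}

\begin{proof}
Let $q_1\le q_2\le\cdots$ be quadratic polynomials on $\R^{n+m}$ with definite Hessians, and let $q_\infty=\sup_kq_k$, with values in $\R\cup\{+\infty\}$. The open sets $\{q_k>t\}$ increase to $\{q_\infty>t\}$. Hence the sheaves
\[
\kk_{\{u<q_k\le v\}}=\operatorname{coker}\bigl(\kk_{\{q_k>v\}}\to\kk_{\{q_k>u\}}\bigr)
\]
form a direct system with limit $\kk_{\{u<q_\infty\le v\}}$. Tensoring with a bounded complex representing $\cF$ and taking $H^*_c$, we obtain
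\begin{equation}\label{eqn:monotone}
|R\Gamma_c(\{u<q_\infty\le v\},\cF)|\le\liminf_k\beta(\cF,q_k;u,v).
\end{equation}
We apply this to two sequences. In each case the choices are possible because they only have to avoid countably many null sets.

\emph{Restriction.} Choose a positive definite matrix $\tilde A$ of size $n+m$ whose upper left $n\times n$ block $A$ is admissible for $\iota^{-1}\cF$, and such that all the matrices $A_k=\tilde A+\operatorname{diag}(0,2k\,\mathrm{Id}_m)$ are admissible for $\cF$. Put
\[
q_k(x,y)=q_{\tilde A,(a,a')}(x,y)+k\,y^Ty,\qquad E_k(a,t)=E_{\cF,A_k}((a,a'),t).
\]
By Proposition \ref{prop:dominate} and Fubini's theorem we can fix $a'\in\R^m$ so that, for almost every $a$, all $k$ and almost all $u<v$,
\begin{equation}\label{eqn:Ek}
\beta(\cF,q_k;u,v)\le\nu(E_k(a,\cdot);u,v).
\end{equation}
Here $q_\infty$ equals $q_{A,a}$ on $\{y=0\}$ and $+\infty$ elsewhere. So the left side of \eqref{eqn:monotone} is $\beta(\iota^{-1}\cF,q_{A,a};u,v)$. The $E_k$ are monic in $t$, hence non-zero, and Lemma \ref{lem:limit} applies with $c=c(\cF)$.

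\emph{Direct image.} Choose a negative definite $A$ that is admissible for $R\pi_!\cF$. Then choose a positive definite $W$ of size $n+m$ such that all the negative definite matrices $A_k=\operatorname{diag}(A,0)-W/k$ are admissible for $\cF$. Put
\[
q_k=q_{A,a}\circ\pi-\frac{q_{W,w}+w_0}{k},\qquad
E_k(a,t)=E_{\cF,A_k}\Bigl((a,0)-\frac wk,\ t+\frac{w_0}k\Bigr).
\]
As before, we can fix $w\in\R^{n+m}$ so that \eqref{eqn:Ek} holds for almost every $a$. We take $w_0\in\R$ so large that $q_{W,w}+w_0>0$ everywhere.

Then $q_k$ increases to $q_{A,a}\circ\pi$. So the left side of \eqref{eqn:monotone} is $\beta(R\pi_!\cF,q_{A,a};u,v)$, and Lemma \ref{lem:limit} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
(1) Choose $A$ admissible for $\DD\cF$ such that $-A$ is admissible for $\cF$. Put $q=q_{A,a}$ and $\cK=Rq_*\cF$, so that $Rq_*\DD\cF\cong\DD\cK$. If $\cK$ is locally constant near $u$ and $v$, then $\DD(\cK_{[u,v)})\cong(\DD\cK)_{(u,v]}$. Taking cohomology gives
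\[
\beta(\DD\cF,q;u,v)=\beta(\cF,-q;-v,-u).
\]
Hence $E_{\cF,-A}(-a,-t)$ dominates $(\DD\cF,A)$, and $c(\DD\cF)\le c(\cF)$. Biduality gives equality.

(2) The complex $\cF\otimes\cF'$ is the restriction of $\cF\boxtimes\cF'$ to the diagonal. Apply Lemma \ref{lem:easy} and Proposition \ref{prop:linear}. For $\RHom$ use (1) and \eqref{eqn:duals}.

(3) Let $\pi_1,\pi_2$ be the projections of $\R^n\times\R^m$. Then
\begin{equation}\label{eqn:graph}
Rf_!\cF\cong R\pi_{2!}\bigl(\kk_{\Gamma_f}\otimes(\cF\boxtimes\kk_{\R^m})\bigr),\qquad
f^{-1}\cG\cong R\pi_{1!}\bigl(\kk_{\Gamma_f}\otimes(\kk_{\R^n}\boxtimes\cG)\bigr).
\end{equation}
Apply (2), Lemma \ref{lem:easy} and Proposition \ref{prop:linear}. For $Rf_*$ and $f^!$ use (1) and \eqref{eqn:duals}.

(4) Apply (3) to the map $\R^n\to\R^0$ and to the inclusions of points.

(5) We may assume that all $c(\cF_k)$ equal one number $c$. Choose $A$ admissible for $\cF$ and for all $\cF_k$. We have $\beta(\cF,q;u,v)\le\liminf\beta(\cF_k,q;u,v)$, so Lemma \ref{lem:limit} applies with $E_k=E_{\cF_k,A}$.
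\end{proof}

\section{Singly exponential upper bounds}\label{sec:bounds}

\begin{notation}
For a finite family $\cP$ of polynomials and $\sigma\in\{0,1,-1\}^\cP$, let $\RR(\sigma)$ be the set where the members of $\cP$ have the signs $\sigma$. A complex is \emph{$\cP$-constructible} if its cohomology sheaves are locally constant on every $\RR(\sigma)$. In the terminology of \cite{Basu}, the partition defined by $\cP$ is subordinate to it.

Throughout, $s\ge1$, and the degree bound $d\ge2$ is \emph{even}. An odd bound can be increased by one. We write $O(d)^m$ for $(Cd)^m$ with $C$ an absolute constant.
\end{notation}

A $\cP$-constructible complex $\cF$ is an iterated extension of shifts of the sheaves $\cH^i(\cF)_{\RR(\sigma)}$. To see this, filter by truncations and then by the number of zeros of $\sigma$.

\subsection{Sheaves described by sign conditions}\label{subsec:signs}

\begin{theorem}\label{thm:signs}
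Let $\cF\in\Dsa(\R^n)$ be $\cQ$-constructible, where $\cQ$ consists of $s$ polynomials of degree at most $d$. Then
\[
c(\cF)\le\rk(\cF)\,(4d)^n\binom{s+n+1}{n}.
\]
\end{theorem}

We first set up a perturbation. We include parameters, which will be needed in Section \ref{subsec:qe}.

Let $\cQ=\{Q_1,\dots,Q_s\}\subset\R[Y_1,\dots,Y_m,X_1,\dots,X_n]$ have degrees at most $d$, where $m\ge1$ and $n\ge0$. Let $\pi:\R^m\times\R^n\to\R^n$ be the projection. Put $Q_0=1$ and
\[
H_i=\frac1{i+1}+\sum_{k=1}^m\frac{Y_k^d}{i+k+1}\qquad(0\le i\le s).
\]
A \emph{type} is a pair $(I,\eta)$ with $I\subset\{0,\dots,s\}$, $1\le\operatorname{card}I\le m+1$, and $\eta\in\{\pm\eps,\pm\delta\}^I$. Here $\eps$ and $\delta$ are variables. The equations of the type are $F_i=Q_i-\eta_iH_i$ for $i\in I$.

\begin{proposition}\label{prop:disc}
For each type there is a polynomial $\Delta\in\R[X,\eps,\delta]$ with the following properties.
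\begin{enumerate}
\item For every $x\in\R^n$, the polynomial $\Delta(x,\cdot,\cdot)$ is non-zero.
\item If $\Delta(x,\eps,\delta)\ne0$ at a real point, then the $Y$-gradients of the $F_i(\cdot,x)$ are linearly independent at each of their common zeros in $\C^m$.
\item $\Delta$ has degree $O(d)^{m+1}$ in $X$ and degree $O(d)^m$ in $(\eps,\delta)$. It can be computed with $d^{O(m(n+1))}$ arithmetic operations.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $j=\operatorname{card}I$ and $N=m+j$. Homogenize the $F_i$ to degree $d$ in $Y_0,\dots,Y_m$. On $\PP^m\times\PP^{j-1}$, with coordinates $(Y,\lambda)$, consider the following forms of bidegree $(d,1)$:
\[
\lambda_{i'}F_i\quad(i,i'\in I),\qquad
Y_{k'}\sum_{i\in I}\lambda_i\frac{\partial F_i}{\partial Y_k}\quad(0\le k,k'\le m).
\]
Call them $G_1,G_2,\dots$. They have no common zero exactly when the homogenized $F_i$ have independent gradients at all their non-trivial common zeros.

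Let $\mathsf{M}$ be the matrix of the map $(U_l)\mapsto\sum_lU_lG_l$, from tuples of forms of bidegree $(N-1)(d,1)$ to forms of bidegree $N(d,1)$. If this map is onto, then the $G_l$ have no common zero.

Conversely, suppose that they have none. Since $\PP^m\times\PP^{j-1}$ has dimension $N-1$, some $N$ linear combinations of the $G_l$ have none either. Their Koszul complex, twisted by $\mathcal{O}(Nd,N)$, is exact. Its terms are sums of the bundles $\mathcal{O}(kd,k)$ with $0\le k\le N$, and these have no higher cohomology. So the complex stays exact on global sections, and the map is onto.

Put $\Delta=\det(\mathsf{M}\mathsf{M}^T)$. At a real point, $\Delta\ne0$ exactly when the map is onto. By Euler's identity, a relation among the affine gradients at a common zero is also a relation among the homogeneous ones. This proves (2).

For (1), let $\eps=\delta\to\infty$. Then $\mathsf{M}/\eps$ tends to the matrix of the system $(\pm H_i)_{i\in I}$, so it suffices to show that this system is nonsingular. All square submatrices of the Cauchy matrix $(1/(i+k+1))$ are invertible. Hence a non-trivial common zero of the homogenized $H_i$, $i\in I$, has more than $j$ non-zero coordinates, and the Jacobian has rank $j$ there.

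Finally, since $N\le2m+1$, the matrix $\mathsf{M}$ has $\binom{Nd+m}{m}\binom{N+j-1}{j-1}=O(d)^m$ rows, and $O(d)^m$ columns. Its entries have degree at most $d$ in $X$ and at most $1$ in $(\eps,\delta)$. This gives the degree bounds. A division-free determinant algorithm uses $d^{O(m)}$ operations on polynomials in $n+2$ variables of degree $d^{O(m)}$, which proves (3).
\end{proof}

Let $\sigma$ be a sign condition on $\cQ$, and set $\sigma_0=1$. For $\eps>\delta\ge0$ put
\[
S_\sigma(\eps,\delta)=\bigl\{\,|Q_i|\le\delta H_i\text{ if }\sigma_i=0,\quad \sigma_iQ_i>\eps H_i\text{ if }\sigma_i\ne0\,\bigr\}.
\]
Define $\bar S_\sigma(\eps,\delta)$ by the corresponding weak inequalities. The sets $\bar S_\sigma(\eps,\delta)$ for different $\sigma$ are disjoint. The inequality with $i=0$ makes $\pi$ proper on each of them.

Let $\cL$ be a local system on $\RR(\sigma)$. This set is locally closed and semi-algebraic, so it is a retract of an open neighborhood $\Omega$. Extend $\cL$ to $\Omega$ by the retraction, and let $\cL(\eps,\delta)$ be the extension by zero of its restriction to $\Omega\cap S_\sigma(\eps,\delta)$. Then
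\begin{equation}\label{eqn:colimits}
\cL(\eps,0)=\varinjlim_{\delta\to0}\cL(\eps,\delta),\qquad
\cL_{\RR(\sigma)}=\varinjlim_{\eps\to0}\cL(\eps,0).
\end{equation}
The maps in the first system are restrictions to closed subsets, and those in the second are extensions by zero from open subsets.

If $K\subset\R^n$ is compact and $\eps$ is fixed, then
\begin{equation}\label{eqn:inside}
\bar S_\sigma(\eps,\delta)\cap\pi^{-1}(K)\subset\Omega\quad\text{for all small }\delta,
\end{equation}
because these compact sets decrease to a subset of $\RR(\sigma)$.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
The case $n=0$ is trivial. Otherwise use the construction above, with the $n$ coordinates as the variables $Y$ and with no parameters.

Put $r=\rk(\cF)$ and $\cL_\sigma=\bigoplus_i\cH^i(\cF)|_{\RR(\sigma)}$. By Lemma \ref{lem:easy}(2), Theorem \ref{thm:bezout}(5) and \eqref{eqn:colimits}, it suffices to bound $c(\cG)$ for
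\[
\cG=\bigoplus_\sigma\cL_\sigma(\eps,\delta),
\]
where $\eps$ is small and $\delta$ is small in terms of $\eps$. For such values \eqref{eqn:inside} holds, and all the $\Delta(\eps,\delta)$ are non-zero.

The sets $\bar S_\sigma(\eps,\delta)$ are disjoint, and by Proposition \ref{prop:disc} their bounding hypersurfaces cross normally. So in suitable local coordinates $\cG$ is a constant sheaf of rank at most $r$ on a product of lines and open or closed half-lines.

By Theorem \ref{thm:KS}(3), all $\mu_\Lambda(\cG)$ are at most $r$. Moreover, $\Sigma(\cG)$ lies in the union of the zero section and the conormal bundles of the smooth complex varieties $\{F_i=0,\ i\in I\}$ with $j=\operatorname{card}I\le n$.

The degree of such a conormal bundle is the cardinality of a generic fiber of $\rho$. This is the number of solutions $(y,\lambda)\in\C^n\times\C^j$ of
\[
F_i(y)=0\quad(i\in I),\qquad Ay+a=\sum_{i\in I}\lambda_i\nabla F_i(y).
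\]
By the bihomogeneous B\'ezout theorem, it is at most $\binom njd^j(d-1)^{n-j}$. Therefore
\[
c(\cG)\le r\sum_{j=0}^n4^j\binom{s+1}{j}\binom njd^n\le r(4d)^n\binom{s+n+1}{n}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:signs} is optimal up to a factor $O(1)^n$, even as a bound on $b_c$. For $s\ge n$, take the complement of $sd$ generic hyperplanes, which has at least $(sd/n)^n$ components. For $s<n$, take one sum of squares with $(d/2)^n$ isolated zeros.
\end{remark}

\subsection{Subordinate partitions and truncations}

We now go in the opposite direction and recover a description by polynomials from the microsupport.

\begin{theorem}\label{thm:truncation}
Let $\cF\in\Dsa(\R^n)$, and put $D=\deg(\cF)$ and $r=\rk(\cF)$.
\begin{enumerate}
\item There are polynomials $P_0,\dots,P_{D-1}$ of degree at most $2D$ such that, with $P_D=1$, the cohomology sheaves of $\cF$ are locally constant on each of the $D+1$ sets $\{P_0=\dots=P_{j-1}=0,\ P_j\ne0\}$.
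\item Every truncation $\tau=\tau^{\le i}$ or $\tau^{\ge i}$ satisfies
\[
c(\tau\cF)\le4r(64D)^n\le4\cdot64^n\,c(\cF)^{n+1}.
\]
\end{enumerate}
\end{theorem}

We may assume that $\cF\ne0$ and $n\ge1$. Fix a positive definite $A$ that is admissible for $\cF$. Put $\|x\|_A^2=\frac12x^TAx$ and $B(z,t)=\{x:\|x-z\|_A^2\le t\}$, and define
\[
P(z,t)=\prod_\Lambda E_\Lambda\bigl(-Az,\ t-\|z\|_A^2\bigr)=\sum_{j=0}^DP_j(z)t^j .
\]
By \eqref{eqn:weights}, $P$ is monic in $t$ and has total degree at most $2D$.

Write $H(Z)$ for $H^*(Z,\cF)$. For $t\ge0$, pull $\cF$ back to $\{(x,z):x\in B(z,t)\}$ and push it forward under the proper map $(x,z)\mapsto z$. Let $\cG_t$ be the direct sum of the cohomology sheaves of the result. Its stalk at $z$ is $H(B(z,t))$.

There are restriction maps $\cG_{t'}\to\cG_t$ for $t'>t$, and
\[
\varinjlim_{t\to0}\cG_t=\cG_0=\bigoplus_i\cH^i(\cF).
\]

\begin{lemma}\label{lem:balls}
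\begin{enumerate}
\item If $0\le t<t'$ and $P(z,\cdot)$ has no root in $(t,t']$, then the map $H(B(z,t'))\to H(B(z,t))$ is bijective.
\item Let $t\ge0$. If the order of vanishing of $P(z,\cdot)$ at $t$ is the same for all $z$ in a set $C$, then $\cG_t|_C$ is locally constant.
\item Let $K$ be compact and $t>0$. For all small $t'>0$, the map $\cG_t\to\cG_{t'}$ has rank at most $r$ at every point of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q(x)=\|x-z\|_A^2=q_{A,-Az}(x)+\|z\|_A^2$. If $J_u(\cF,q)\ne0$, then $p=(x,dq(x))$ lies in $\MS(\cF)$ for some $x$ with $q(x)=u$. For this point $\rho(p)=-Az$ and $\gamma(p)=u-\|z\|_A^2$, so $P(z,u)=0$. Lemma \ref{lem:morse} now gives $\beta(\cF,q;t,t')=0$, which is the claim.

(2) Fix $z_0\in C$. By continuity of roots, there are $t'>t$ and an open neighborhood $U$ of $z_0$ such that $P(z,\cdot)$ has no root in $(t,t']$ for $z\in U\cap C$. Choose $t<t_1<t_2<t'$. After shrinking $U$ we have, for all $z\in U$,
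\[
B(z_0,t)\subset B(z,t_1)\subset B(z_0,t_2)\subset B(z,t').
\]
Let $z\in U\cap C$, and consider the three restriction maps along this chain. By (1), the composite of the first two and the composite of the last two are bijective. So the middle map is bijective, and by (1) so is $H(B(z_0,t_2))\to H(B(z,t))$.

These last maps are stalks of a morphism from the constant sheaf with value $H(B(z_0,t_2))$ to $\cG_t|_U$. Hence $\cG_t$ is constant on $U\cap C$.

(3) For each $w\in K$, use (1) to choose $0<t_w<t/4$ with $H(B(w,t_w))\cong H^*(\cF_w)$. By compactness, if $t'$ is small, then each $B(z,t')$ with $z\in K$ lies in some $B(w,t_w)$. That ball lies in $B(z,t)$. So the restriction map factors through a space of dimension at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
Part (1) is Lemma \ref{lem:balls}(2) with $t=0$.

For (2), Lemma \ref{lem:easy}(2) gives $c(\tau\cF)\le c(\cG_0)$. By Theorem \ref{thm:bezout}(5), it suffices to bound $c((\cG_0)_V)$ for every open ball $V$. We approximate $\cG_0$ by sheaves described by only $n+1$ polynomials. The use of $n+1$ scales is reminiscent of the telescope of Gabrielov and Vorobjov \cite{GV}.

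Choose successively $t_n>t_n'>t_{n-1}>\dots>t_0>t_0'>0$, with $t_n$ as small as we wish, and put
\[
h_k=P(\cdot,t_k)P(\cdot,t_k'),\qquad \cI_k=\operatorname{im}(\cG_{t_k}\to\cG_{t_k'}).
\]
By Lemma \ref{lem:balls}(3), we can arrange that each $\cI_k$ has rank at most $r$ on $V$.

We can also arrange that $h_k$ does not vanish identically on any irreducible component of $\{h_{k+1}=\dots=h_n=0\}\subset\C^n$. Since $P$ is monic in $t$, this excludes only finitely many values of $t_k$ and $t_k'$. Then $h_0,\dots,h_n$ have no common zero.

By Lemma \ref{lem:balls}(2), the sheaf $\cI_k$ is locally constant on $\{h_k\ne0\}$. We have maps
\[
\cG_{t_n}\to\cI_n\to\cI_{n-1}\to\dots\to\cI_0\to\cG_{t_0'}.
\]
Let $Z_k=\{h_0=\dots=h_{k-1}=0\}\subset\R^n$, so that $Z_0=\R^n$ and $Z_{n+1}=\emptyset$. Define sheaves $\cK_k$, with maps $\cI_k\to\cK_k\to\cI_0$, by $\cK_0=\cI_0$ and the fiber products
\[
\cK_k=\cK_{k-1}\times_{(\cK_{k-1})_{Z_k}}(\cI_k)_{Z_k}.
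\]
Here $\cI_k$ maps to $\cK_{k-1}$ through $\cI_{k-1}$, and this map factors through $\cK_k$. The sheaf $\cK_k$ agrees with $\cI_k$ on $Z_k$ and with $\cK_{k-1}$ off $Z_k$.

Consequently $\cK=\cK_n$ agrees with $\cI_k$ on $Z_k\setminus Z_{k+1}$, where $h_k\ne0$. So $\cK_V$ has rank at most $r$, and it is constructible for a family of $n+2$ polynomials of degree at most $4D$. Theorem \ref{thm:signs} gives
\[
c(\cK_V)\le r(16D)^n\binom{2n+3}{n}\le4r(64D)^n .
\]

The restriction $\cG_{t_n}\to\cG_{t_0'}$ factors through $\cK$. Repeat the construction with scales tending to $0$, each time starting below the previous $t_0'$. The sheaves $\cK_V$ so obtained form a direct system interleaved with the $(\cG_t)_V$, so its limit is $(\cG_0)_V$. Theorem \ref{thm:bezout}(5) gives the first inequality in (2). The second follows from $r,D\le c(\cF)$.
\end{proof}

\begin{example}\label{eg:arrangement}
Let $\Pi_1,\dots,\Pi_s$ be generic hyperplanes in $\R^n$, with complement $U$. Let $\cF$ be the sum of $\ell$ copies of the complex $\kk_{\R^n}\to\bigoplus_i\kk_{\Pi_i}$, placed in degrees $0$ and $1$. Then $D\le s+1$ and $r\le n\ell$, while $\tau^{\le0}\cF=\kk_U^\ell$ has $b_c\ge\ell\binom sn$. So for fixed $n$ the order $rD^n$ in Theorem \ref{thm:truncation}(2) is optimal.
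\end{example}

\subsection{Bounding the topological complexity of formulas}

\begin{definition}\label{def:formula}
Let $n,r\ge1$. A \emph{formula of format $(n,s,d,r)$} is a rooted tree in which each node carries an object of $\Dsa(\R^{n'})$, for some $n'\le n$ depending on the node.

Each leaf carries a complex of rank at most $r$ that is constructible for some family of at most $s$ polynomials of degree at most $d$. The object at any other node is obtained from those at its children by one of the following operations:
\begin{enumerate}
\item a shift, or Verdier duality;
\item $\oplus$, $\otimes$, $\RHom$, or the cone of an arbitrary morphism from one child to the other;
\item $f^{-1}$, $f^!$, $Rf_*$ or $Rf_!$, where $f$ is a continuous map whose graph is a union of sets $\RR(\sigma)$ for some family of at most $s$ polynomials of degree at most $d$;
\item a truncation $\tau^{\le i}$ or $\tau^{\ge i}$.
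\end{enumerate}
The \emph{value} of the formula is the object at the root, and its \emph{size} is the number of nodes. Its \emph{truncation depth} is the largest number of truncations on a path from a leaf to the root.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cF$ be the value of a formula of format $(n,s,d,r)$, size $L$ and truncation depth at most $\omega$. Then
\[
b(\cF),\ b_c(\cF),\ \rk(\cF)\ \le\ c(\cF)\ \le\ \Theta:=\bigl(r(12sd)^{2n}\bigr)^{L(n+1)^\omega}.
\]
Moreover, $\cF$ is $\cP$-constructible for a family $\cP$ of at most $\Theta$ polynomials of degree at most $2\Theta$.
\end{theorem}

\begin{proof}
Put $M=r(12sd)^{2n}$, and note that $M\ge4\cdot64^n$. We have $\binom{s+2n+1}{2n}\le(s+2)^{2n}\le(3s)^{2n}$. So Theorem \ref{thm:signs} gives $c\le M$ for every leaf, and $c(f)\le M$ for every map in the formula.

We prove $c(\cF)\le M^{L(n+1)^\omega}$ by induction on $L$. Suppose first that the root is of one of the first three kinds. By Theorem \ref{thm:bezout} and Lemma \ref{lem:easy}, $c(\cF)$ is at most $M$ times the product of the inductive bounds for the children. This is at most $M\cdot M^{(L-1)(n+1)^\omega}$.

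If the root is a truncation, then its child has truncation depth at most $\omega-1$. Theorem \ref{thm:truncation}(2) gives
\[
c(\cF)\le M\bigl(M^{(L-1)(n+1)^{\omega-1}}\bigr)^{n+1}=M\cdot M^{(L-1)(n+1)^\omega}.
\]
In both cases $c(\cF)\le\Theta$. The other claims follow from Theorems \ref{thm:bezout}(4) and \ref{thm:truncation}(1).
\end{proof}

\begin{corollary}\label{cor:sequences}
Let $(\cF_k)_{k>0}$ be the values of a sequence of formulas of bounded truncation depth. Suppose that their sizes, their dimensions and $\log(rsd)$ are bounded by polynomials in $k$. Then $b(\cF_k)\le2^{\mathrm{poly}(k)}$.
\end{corollary}

\begin{remark}
Corollary \ref{cor:sequences} contains \cite[Theorem 4.5]{Basu}. Extend sheaves on products of spheres by zero to the ambient spaces. The members of $\boldsymbol{\cP}_\R$ then become leaves with $r,s,d$ singly exponential \cite[Section 3.4]{Basu}, and each sequence in $\PH$ is given by formulas of \emph{bounded} size.
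\end{remark}

The dependence on $\omega$ in Theorem \ref{thm:main} cannot be improved. The following construction adapts the device of Davenport and Heintz \cite{DH} for composing a relation with itself while mentioning it only once.

\begin{theorem}\label{thm:lower}
Let $\omega\ge0$ and $d\ge n\ge2$. There is a formula of format $(n+2,n+1,d,1)$, size $11\omega+3$ and truncation depth $\omega$ whose value $\cF$ satisfies
\[
b(\cF)=d^{\,n^{\omega+1}}.
\]
\end{theorem}

For fixed $\omega$, Theorem \ref{thm:main} bounds all formulas with these parameters by $d^{O(n^{\omega+1})}$. If instead $\omega\le n$ tends to infinity with $n$, however slowly, and $d=2n$, we get formulas of polynomial size whose topological complexity is not singly exponential.

\begin{proof}
Let $T$ be the Chebyshev polynomial of degree $d$, and let $C_k\subset\R^2$ be the graph of its $n^{k+1}$-fold iterate. Let $e:\R^{n+1}\to\R^2$ be the map $(z_0,\dots,z_n)\mapsto(z_0,z_n)$. Then $\kk_{C_0}$ is the image under $Re_!$ of the constant sheaf on $\{z_i=T(z_{i-1}),\ 1\le i\le n\}$.

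Suppose that we have a formula for $\kk_{C_k}$, and put $U=\R^2\setminus C_k$. The shifted cone of $\kk_{\R^2}\to\kk_{C_k}$ is $\kk_U$. Lagrange interpolation gives a polynomial map $g:\R^{n+1}\times\R\to\R^2$ of degree $n$ with $g(z,i)=(z_{i-1},z_i)$ for $i=1,\dots,n$.

Tensor $g^{-1}\kk_U$ with the constant sheaf on $\R^{n+1}\times\{1,\dots,n\}$, and push forward to $\R^{n+1}$. The result is $\bigoplus_i\kk_{U_i}$, where $U_i=\{z:(z_{i-1},z_i)\in U\}$.

Now apply $\tau^{\ge0}$ to the cone of $\bigoplus_i\kk_{U_i}\to\kk_{\R^{n+1}}$. This gives the cokernel, which is the constant sheaf on
\[
\{z:(z_{i-1},z_i)\in C_k\text{ for all }i\}.
\]
Its image under $Re_!$ is $\kk_{C_{k+1}}$. The step from $C_k$ to $C_{k+1}$ adds $11$ nodes, one of which is a truncation.

Finally, pull $\kk_{C_\omega}$ back under $x\mapsto(x,0)$. The $n^{\omega+1}$-fold iterate of $T$ is the Chebyshev polynomial of degree $d^{n^{\omega+1}}$, and all its roots are real and simple.
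\end{proof}

\subsection{Complexity of generalized quantifier elimination}\label{subsec:qe}

As in \cite{Basu}, the complexity of an algorithm is its number of arithmetic operations and comparisons.

\begin{theorem}\label{thm:qe}
Let $m,n\ge1$, and let $\pi:\R^m\times\R^n\to\R^n$ be the projection. Let $\cQ\subset\R[Y,X]$ consist of $s$ polynomials of degree at most $d$. With complexity $s^{m+1}d^{O(mn)}$, one can compute from $\cQ$ a family $\cP\subset\R[X]$ such that:
\begin{enumerate}
\item $R\pi_!\cF$ is $\cP$-constructible for every $\cQ$-constructible $\cF$;
\item $\cP$ has at most $s^{m+1}O(d)^{2m}$ members, each of degree $O(d)^{m+1}$.
\end{enumerate}
The realizable sign conditions on $\cP$ can be listed with complexity $s^{(m+1)(n+1)}d^{O(mn)}$.
\end{theorem}

For sheaves supported on a product of spheres we have $R\pi_!=R\pi_*$, which is the setting of \cite[Theorem 4.21]{Basu}. The listed sign conditions already form a subordinate partition, so we do not split them into connected components.

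\begin{proof}
Let $\cP$ consist of the coefficients, with respect to $(\eps,\delta)$, of all the polynomials $\Delta$ of Proposition \ref{prop:disc}. The number of types is $\sum_{j=1}^{m+1}4^j\binom{s+1}{j}=O((s+1)^{m+1})$. This gives (2) and the complexity of computing $\cP$.

The realizable sign conditions on $s'$ polynomials of degree $d'$ in $n$ variables can be listed with complexity $(s')^{n+1}(d')^{O(n)}$ \cite[Chapter 13]{BPR}. This gives the last claim.

It remains to prove (1). Let $C$ be the realization of a sign condition on $\cP$. The complexes whose cohomology is locally constant on $C$ form a triangulated subcategory. So we may assume that $\cF=\cL_{\RR(\sigma)}$, for a local system $\cL$ on $\RR(\sigma)$.

Each point of $C$ has a compact contractible semi-algebraic neighborhood $K$ in $C$. We show that $R^i\pi_!\cF$ is constant on $K$.

Fix a type. Each coefficient of its polynomial $\Delta$ vanishes everywhere or nowhere on $C$, and by Proposition \ref{prop:disc}(1) they do not all vanish. Take the lexicographically least $(k,l)$ for which the coefficient $g$ of $\delta^k\eps^l$ does not vanish on $C$. Then, uniformly on $K$,
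\[
\Delta(x,\eps,\delta)=\delta^k\Bigl(\eps^l\bigl(g(x)+O(\eps)\bigr)+O(\delta)\Bigr).
\]
So if $\eps$ is small and $\delta$ is small in terms of $\eps$, then none of the polynomials $\Delta(\cdot,\eps,\delta)$ has a zero on $K$, and \eqref{eqn:inside} holds. Since $\pi$ is proper on $\bar S_\sigma(\eps,\delta)$, both statements persist on an open neighborhood $U$ of $K$ in $\R^n$.

By Proposition \ref{prop:disc}(2), the part of $\bar S_\sigma(\eps,\delta)$ over $U$ is a manifold with corners, and $\pi$ is a submersion on each of its faces. By Thom's first isotopy lemma, it is locally trivial over $U$, compatibly with the faces. The set $S_\sigma(\eps,\delta)$ is a union of open faces, and over a small ball the extended local system is pulled back from a fiber.

Hence $R^i\pi_!\cL(\eps,\delta)$ is locally constant on $U$, and therefore constant on $K$. A direct limit of constant sheaves on the connected space $K$ is constant. Applying this to the two limits in \eqref{eqn:colimits} shows that $R^i\pi_!\cF$ is constant on $K$.
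\end{proof}

\begin{remark}
The last bound in Theorem \ref{thm:qe} is the one known for eliminating a single block of ordinary quantifiers \cite[Theorem 14.16]{BPR}.

The degree bound is optimal up to a factor $O(1)^m$. The curve $Y_1=X_1^d$, $Y_2=Y_1^d$, \dots, $X_2=Y_m^d$ projects onto the irreducible curve $X_2=X_1^{d^{m+1}}$, on which some non-zero member of $\cP$ must vanish.

The exponent of $s$ is also optimal, for degrees independent of $s$. With $n=1$, the vertices of an arrangement of $s$ generic hyperplanes project to $\binom s{m+1}$ points. Each of them must be a root of a non-zero member of $\cP$.
\end{remark}

\begin{corollary}\label{cor:six}
Consider any one of the six operations, applied to complexes and maps described as in Definition \ref{def:formula}. From the describing polynomials one can compute, with complexity $(sd)^{n^{O(1)}}$, a family $\cP$ for which the result is $\cP$-constructible.
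\end{corollary}

\begin{proof}
Tensor products and external products only require taking unions of families. By \eqref{eqn:duals}, \eqref{eqn:graph} and Theorem \ref{thm:qe}, it remains to treat $\DD\cF$ for a $\cQ$-constructible $\cF$.

Apply Theorem \ref{thm:qe} to $\cQ(Y)\cup\{\|Y-X\|^2-T\}$, with parameters $(X,T)$, and call the output $\cP'$. Let $V(x,t)$ be the open ball $\{\|y-x\|^2<t\}$. The groups $H^*_c(V(x,t),\cF)$ are the stalks of a $\cP'$-constructible sheaf. Let $\cP$ consist of the coefficients of the members of $\cP'$ with respect to $T$.

Let $C$ be the realization of a sign condition on $\cP$. Each point of $C$ has a neighborhood $U$ in $C$ such that the signs of $\cP'$ are constant on $U\times(0,t_0)$, for some $t_0>0$.

Fix $x\in U$. The maps $H_c^*(V(x,t),\cF)\to H_c^*(V(x,t'),\cF)$ form a morphism of local systems on the connected set $\{0<t\le t'<t_0\}$. It is bijective on the diagonal, hence everywhere. By duality, $H^*(V(x,t),\DD\cF)\to H^*((\DD\cF)_x)$ is bijective for all $x\in U$ and $0<t<t_0$.

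The argument with nested balls in the proof of Lemma \ref{lem:balls}(2) now shows that the cohomology of $\DD\cF$ is locally constant on $C$.
\end{proof}

\section{Conclusion and future directions}\label{sec:conclusion}

For formulas of polynomial size, the singly exponential bound on topological complexity is governed by the nesting of truncations, and not by the number of direct images or dualities. Two questions remain open.

First, Theorem \ref{thm:truncation}(2) is sharp in terms of $\rk(\cF)$ and $\deg(\cF)$. In terms of $c(\cF)$ alone it gives the exponent $n+1$, while Example \ref{eg:arrangement} only forces the exponent $n$. We expect $n$ to be correct.

Second, Corollary \ref{cor:six} computes a subordinate partition in singly exponential time for formulas of bounded size. For formulas of polynomial size and bounded truncation depth, Theorem \ref{thm:main} shows that a partition of singly exponential complexity exists. We have not shown that it can be computed within a singly exponential bound.

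\begin{thebibliography}{99}

\bibitem{Basu} S.~Basu, \emph{A complexity theory of constructible functions and sheaves}, Found. Comput. Math. 15 (2015), 199--279. Numbering follows arXiv:1309.5905.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BV} S.~Basu and N.~Vorobjov, \emph{On the number of homotopy types of fibres of a definable map}, J. London Math. Soc. 76 (2007), 757--776.

\bibitem{Bernstein} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972), 273--285.

\bibitem{Canny} J.~Canny, \emph{Generalised characteristic polynomials}, J. Symbolic Comput. 9 (1990), 241--250.

\bibitem{DH} J.~H.~Davenport and J.~Heintz, \emph{Real quantifier elimination is doubly exponential}, J. Symbolic Comput. 5 (1988), 29--35.

\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~R.~Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016), 99--149.

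\bibitem{GV} A.~Gabrielov and N.~Vorobjov, \emph{Approximation of definable sets by compact families, and upper bounds on homotopy and homology}, J. London Math. Soc. 80 (2009), 35--54.

\bibitem{HW} E.~Horobe\c{t} and M.~Weinstein, \emph{Offset hypersurfaces and persistent homology of algebraic varieties}, Comput. Aided Geom. Design 74 (2019), 101767.

\bibitem{Iversen} B.~Iversen, \emph{Cohomology of Sheaves}, Springer, 1986.

\bibitem{JPT} G.~Jeronimo, D.~Perrucci and E.~Tsigaridas, \emph{On the minimum of a polynomial function on a basic closed semialgebraic set and applications}, SIAM J. Optim. 23 (2013), 241--255.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{OS} G.~Ottaviani and L.~Sodomaco, \emph{The distance function from a real algebraic variety}, Comput. Aided Geom. Design 82 (2020), 101927.

\bibitem{SFFK} W.~Sawin, A.~Forey, J.~Fres\'an and E.~Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023), 653--726.

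\bibitem{Sch} J.~Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.

\end{thebibliography}

\end{document}
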